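\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\newcommand{\tr}[3]{\{#1\}\,#2\,\{#3\}}
\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\ifte}[3]{\kw{if}\;#1\;\kw{then}\;#2\;\kw{else}\;#3}
\newcommand{\while}[2]{\kw{while}\;#1\;\kw{do}\;#2}
\newcommand{\res}[2]{\kw{resource}\;#1\;\kw{do}\;#2}
\newcommand{\when}[3]{\kw{with}\;#1\;\kw{when}\;#2\;\kw{do}\;#3}
\newcommand{\with}[2]{\kw{with}\;#1\;\kw{do}\;#2}
\newcommand{\True}{\mathbf{true}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\Own}{\mathrm{Own}}
\newcommand{\past}{\mathrm{past}}
\newcommand{\pin}{\mathsf{in}}
\newcommand{\pout}{\mathsf{out}}
\newcommand{\rl}[3]{\dfrac{#2}{#3}\;\textsc{#1}}

\title{A Complete Game Semantics of\\ Concurrent Separation Logic}
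\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the game-theoretic soundness theorem of Melli\`es and Stefanesco
into an equivalence. Every Hoare triple determines a game in which Eve divides
the memory among threads and locks, knowing only the causal past of each
division. With semantic assertions and fractional permissions, she wins exactly
when the triple is derivable in concurrent separation logic with auxiliary
variables and without the conjunction rule. For closed programs without
allocation, that rule adds nothing. We deduce that the logic proves every
correct race-free program made of sequential threads sharing one lock and
performing no allocation, and that none of these three restrictions can be
removed.
\end{abstract}

\section{Introduction}

Concurrent separation logic (CSL)~\cite{OHearn,Brookes} proves a program
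correct by assigning each piece of its memory to a thread or to a lock. In a
sequent
\[
r_1:J_1,\dots,r_n:J_n\vdash\tr PCQ,
\]
the predicates $P$ and $Q$ describe what the code owns before and after its
execution, and $J_k$ describes what the lock $r_k$ protects. Melli\`es and
Stefanesco~\cite{MS17} showed that a derivation provides, for every trace
of~$C$, a winning strategy in a game where Eve and Adam divide the memory
between the code, the locks and the environment. The converse fails. Eve wins
their games for the racy program $x:=1\parallel x:=1$, simply by keeping $x$ on
the side of the code.

In this paper, we identify a game for which the converse holds. The rule
\[
\rl{Par}{\Gamma\vdash\tr{P_1}{C_1}{Q_1}\qquad\Gamma\vdash\tr{P_2}{C_2}{Q_2}}
{\Gamma\vdash\tr{P_1*P_2}{C_1\parallel C_2}{Q_1*Q_2}}
\]
places two more constraints on Eve. She has to divide the memory between the
threads as well, and each of her decisions may depend only on the information
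which has reached the thread concerned. We call such strategies \emph{causal}.
Our main result (Theorems~\ref{thm:sound} and~\ref{thm:complete}) says that
the logic imposes no other constraint:
\[
\text{derivable without the conjunction rule}
\iff
\text{Eve has a winning causal strategy.}
\]
This covers the whole language of~\cite{MS17}, with loops, allocation, nested
parallelism, nested locks and arbitrary invariants in the context. The
difficulty is that an assertion sees only the memory of one thread, while a
strategy depends on unbounded histories which have to be mutually consistent.
We encode these histories in the \emph{permissions} of finitely many variables
which the program never mentions, so that inconsistent histories cannot be
joined by~$*$.

The game also answers the traditional completeness question, which asks whether
every correct and race-free program is provable. The answer is yes for
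sequential threads sharing one lock without allocation. It is no with two
locks, or with one lock and nested parallelism, even in the absence of loops and
of a heap. Without allocation, completeness is restored by turning guards into
tests and inserting empty critical regions on one new lock.

Completeness is meant in the extensional sense: an assertion is any set of
logical states, and we make no claim about definability in a given syntax. It
also requires that permissions can always be split, as fractions can. Soundness
and the negative results hold for every permission monoid.

After discussing related work, we fix the logic in~\S\ref{sec:logic} and the
execution model in~\S\ref{sec:nets}. The game is defined in~\S\ref{sec:games}
and soundness is proved in~\S\ref{sec:sound}. The encoding of
histories in~\S\ref{sec:encoding} leads to completeness
in~\S\ref{sec:complete}. We compare derivability with operational correctness
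in~\S\ref{sec:valid}.

\section{Related Work}

Brookes~\cite{Brookes} gave the first proof of soundness and race freedom for
CSL, and Vafeiadis~\cite{Vafeiadis} gave an operational one. Gotsman, Berdine
and Cook~\cite{GBC} used a thread-local semantics to show that invariants need
to be precise only for the conjunction rule. Our soundness proof follows the
pattern of these works. Melli\`es and Stefanesco later made their semantics
asynchronous, so as to account for data races~\cite{MS18}, and recast it in
template games~\cite{MS20}. These are soundness theorems, with no converse.

Hayman and Winskel~\cite{HW} interpret programs as Petri nets, as we do. They
show that CSL is incomplete for their notion of validity, by using the reuse of
a freed address as a means of synchronization. Our third counterexample is a
variation on theirs. The first two involve no allocation.

Owicki~\cite{Owicki} proved completeness for parallel programs without
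ownership transfer, by recording histories in auxiliary variables. Completeness
is also known for Iris; see \cite[Theorem~2.5]{ZGT} for closed programs, and the
rest of that paper for linearizable data structures. Iris lets any thread open a
shared invariant at any atomic step, and thereby verifies racy programs too. In
CSL, ownership moves only when the program synchronizes. We know of no earlier
exact description of what can be proved under that discipline.

Causal memory comes from distributed synthesis~\cite{GLZ}, and our game is in
the style of the Petri games of Finkbeiner and Olderog~\cite{FO}.
Lemma~\ref{lem:replay} is a standard property of unfoldings~\cite{NPW}. Using
the ownership of a dummy resource to signal a stage of a protocol is folklore.
Proposition~\ref{prop:encoding} extends this device to an entire unfolding.

\section{Logical states and inference rules}\label{sec:logic}

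We use the language of~\cite{MS17}, with countably many variables, locations and
values, arithmetic expressions $E$ and Boolean expressions $B$:
\begin{align*}
m::={}& x:=E\mid x:=[E]\mid [E]:=E'\mid\kw{skip}\mid x:=\kw{alloc}(E)\mid\kw{dispose}(E)\\
C::={}& m\mid C;C\mid C\parallel C\mid\ifte BCC\mid\while BC\\
&\mid\res rC\mid\when rBC
\end{align*}
We omit a guard equal to $\True$. In a triple with context $\Gamma$, the free
locks of $C$ belong to the domain of $\Gamma$, the bound locks have distinct
names outside that domain, and no region for a lock is nested in another region
for the same lock. The triple is \emph{closed} when $\Gamma$ is empty.

Permissions~\cite{Boyland,Bornat} are written additively. Together with a unit
$0$, which is not itself a permission, they form a partial cancellative
commutative monoid. There is a permission $\top$ such that $\top+\kappa$ is
undefined for every permission $\kappa$. The monoid is \emph{divisible} if it is
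countable and every permission is a sum of two permissions. The rational numbers
in $(0,1]$ are the standard example.

An \emph{address} is a variable or a location. A \emph{logical state} is a
finite partial map from addresses to pairs of a value and a permission. The
product $\sigma*\rho$ is the union of the two maps, with permissions added. It
is defined, and the states are \emph{compatible}, when the values agree and the
sums exist on the common addresses. A \emph{predicate} is a set of logical
states, and $*$ extends to predicates pointwise. A predicate is \emph{precise}
if each state has at most one factor in it.

An \emph{action} is an instruction or a Boolean expression. It \emph{reads} the
variables of its expressions, and a load also reads the location $E$. It
\emph{writes} the assigned variable, or the location $E$ in the case of a store
or a disposal. These addresses form its \emph{footprint}. Two actions
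\emph{conflict} if one writes an address in the footprint of the other.

A state \emph{permits} an action if it contains the addresses read and has
permission $\top$ on those written. We write $\df(B)$ for the set of states
permitting $B$, and $P\wedge B$ for the states of $P\cap\df(B)$ where $B$ is
true. If $\sigma$ permits $m$, then $m(\sigma)$ is the set of results of
executing $m$ in $\sigma$. Permissions are unchanged, except that a disposal
removes its cell, and an allocation adds any location absent from $\sigma$ with
permission~$\top$.

\begin{lem}[Locality]\label{lem:local}
Suppose that $\sigma$ permits an action and that $\sigma*\rho$ is defined. Then
$\sigma*\rho$ permits it, with the same footprint and, for an expression, the
same value. For an instruction, $m(\sigma*\rho)=m(\sigma)*\{\rho\}$.
\end{lem}
\begin{proof}
The values read are the same, and $\rho$ contains no address on which $\sigma$
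has permission $\top$. A location is fresh for $\sigma*\rho$ exactly when it is
fresh for both factors.
\end{proof}

\begin{figure}[t]
\small
\begin{gather*}
\rl{Atom}{\sigma\text{ permits }m}{\Gamma\vdash\tr{\sigma}{m}{m(\sigma)}}
\qquad
\rl{Seq}{\Gamma\vdash\tr P{C_1}R\quad\Gamma\vdash\tr R{C_2}Q}{\Gamma\vdash\tr P{C_1;C_2}Q}
\\[1ex]
\rl{If}{P\subseteq\df(B)\quad\Gamma\vdash\tr{P\wedge B}{C_1}Q\quad\Gamma\vdash\tr{P\wedge\neg B}{C_2}Q}
{\Gamma\vdash\tr P{\ifte B{C_1}{C_2}}Q}
\\[1ex]
\rl{While}{P\subseteq\df(B)\quad\Gamma\vdash\tr{P\wedge B}CP}{\Gamma\vdash\tr P{\while BC}{P\wedge\neg B}}
\\[1ex]
\rl{Res}{\Gamma,r:J\vdash\tr PCQ}{\Gamma\vdash\tr{P*J}{\res rC}{Q*J}}
\quad
\rl{Frame}{\Gamma\vdash\tr PCQ}{\Gamma\vdash\tr{P*R}C{Q*R}}
\\[1ex]
\rl{With}{P*J\subseteq\df(B)\quad\Gamma\vdash\tr{(P*J)\wedge B}C{Q*J}}{\Gamma,r:J\vdash\tr P{\when rBC}Q}
\\[1ex]
\rl{Cons}{P\subseteq P'\quad\Gamma\vdash\tr{P'}C{Q'}\quad Q'\subseteq Q}{\Gamma\vdash\tr PCQ}
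\quad
\rl{Disj}{\Gamma\vdash\tr{P_j}CQ\text{ for all }j}{\Gamma\vdash\tr{\bigcup_jP_j}CQ}
\\[1ex]
\rl{Conj}{\Gamma\text{ precise}\quad\Gamma\vdash\tr{P_1}C{Q_1}\quad\Gamma\vdash\tr{P_2}C{Q_2}}
{\Gamma\vdash\tr{P_1\cap P_2}C{Q_1\cap Q_2}}
\\[1ex]
\rl{Aux}{A\text{ fresh}\quad\Gamma\vdash\tr{P*\mathbf 1_A}{C'}{Q*\Own(A)}}{\Gamma\vdash\tr PCQ}
\end{gather*}
\caption{The rules of CSL, in addition to \textsc{Par}. A state used as a
predicate stands for its singleton.}\label{fig:rules}
\end{figure}

Figure~\ref{fig:rules} gives the rules of~\cite{MS17}, with the axioms in
semantic form, together with the usual rules for loops, consequence, disjunction
and auxiliary variables. The family in \textsc{Disj} is arbitrary, so this is
also the rule for existential quantification. In \textsc{With}, the guard may
read the memory protected by the lock. The stricter premise of~\cite{MS17} is
discussed at the end of~\S\ref{sec:complete}.

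In \textsc{Aux}, $A$ is a finite set of \emph{fresh} variables: they occur
neither in $C$ nor in any state of $P$, $Q$ or an invariant of $\Gamma$. The
predicate $\Own(A)$ consists of the states with domain $A$ and permission $\top$
everywhere, and $\mathbf 1_A$ is the one whose values are all zero. The program
$C'$ is obtained from $C$ by inserting assignments $a:=E$, with $a\in A$, before
or after subcommands. We assume that infinitely many variables are fresh for the
triple to be proved, which can be arranged by adding new names.

\section{Control nets}\label{sec:nets}

The control flow of $C$ is a finite Petri net $N(C,\pin,\pout)$. For a
subcommand $D$ with entry place $i$ and exit place $o$, the net $N(D,i,o)$ is
given by the following table. There is one place $r$ for each bound lock, and
the other places introduced in a line are new.
\[
\begin{array}{lll}
D&\text{transitions}&\text{subnets}\\\hline
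m& i\xrightarrow{m}o&\\
D_1;D_2&&N(D_1,i,j),\ N(D_2,j,o)\\
\ifte B{D_1}{D_2}& i\xrightarrow{B}i_1,\quad i\xrightarrow{\neg B}i_2&N(D_1,i_1,o),\ N(D_2,i_2,o)\\
\while B{D_1}& i\xrightarrow{B}i_1,\quad i\xrightarrow{\neg B}o&N(D_1,i_1,i)\\
D_1\parallel D_2& i\to\{i_1,i_2\},\ \{o_1,o_2\}\to o&N(D_1,i_1,o_1),\ N(D_2,i_2,o_2)\\
\res r{D_1}& i\to\{i_1,r\},\ \{o_1,r\}\to o&N(D_1,i_1,o_1)\\
\when rB{D_1}& \{i,r\}\xrightarrow{B}i_1,\ o_1\to\{o,r\}&N(D_1,i_1,o_1)
\end{array}
\]
The transitions of conditionals and loops are \emph{tests}. Those of the last
three lines are called \emph{fork} and \emph{join}, \emph{opening} and
\emph{closing}, \emph{acquisition} and \emph{release}. When $r$ is free in $C$,
the place $r$ is omitted from the last line. A transition is \emph{ready} when
all its input places are marked.

\begin{lem}[Lanes]\label{lem:lanes}
There are a finite set $K$ of \emph{lanes} and nonempty sets $K(p)\subseteq K$,
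one for each place, with $K(\pin)=K(\pout)=K$, such that the input places and
the output places of each transition give two partitions of the same set of
lanes.
\end{lem}
\begin{proof}
Let $O(D)$ be the nonempty set of instruction occurrences in $D$ and of locks
declared in $D$. We define $K_D\supseteq O(D)$ from the top down and give it to
the entry and exit of $D$. Put $K=K_C=O(C)$. An immediate subcommand inherits
$K_D$, with three exceptions. In $D_1\parallel D_2$, put $K_{D_2}=O(D_2)$ and
$K_{D_1}=K_D\setminus O(D_2)$. In a declaration of $r$, put $K(r)=\{r\}$ and
$K_{D_1}=K_D\setminus\{r\}$. In a region for a bound lock $r$, put
$K_{D_1}=K_D\cup\{r\}$. This last union is disjoint, because regions for $r$ are
not nested.
\end{proof}

The tokens of a marking reachable from $\{\pin\}$ therefore partition $K$. In
particular, a place carries at most one token, and a token on $\pout$ is alone.

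For a closed triple, a \emph{configuration} is a pair $(M,\sigma)$ of a marking
and a logical state. An \emph{execution} starts from $(\{\pin\},\sigma_0)$ with
$\sigma_0\in P$ and fires ready transitions. An action must be permitted, an
expression must be true, and an instruction $m$ replaces $\sigma$ by an element
of $m(\sigma)$. When all permissions are $\top$, this is the ordinary
interleaving semantics.

\begin{defin}[Validity]
A closed triple is \emph{valid} if, in every reachable configuration
$(M,\sigma)$, the state $\sigma$ permits the action of every ready transition,
no two ready transitions with disjoint inputs conflict, and $\sigma\in Q$ when
$M=\{\pout\}$.
\end{defin}

\section{Causal separation games}\label{sec:games}

Fix a triple $\Gamma\vdash\tr PCQ$, closed or not. In the game, a \emph{token}
$c$ consists of a place, a logical state $\sigma_c$, and a \emph{note}, which is
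any piece of data written by Eve. We write $K(c)$ for the lanes of its place. A
\emph{position} is a finite set of tokens.

\begin{defin}[Game]
Adam begins by choosing $\sigma_0\in P$. A token with this state is put on
$\pin$, and Eve writes its note. Each round then goes as follows.
\begin{enumerate}
\item Adam selects a ready transition $\tau$ whose input tokens have compatible
states. Let $\sigma$ be their product. If $\tau$ acquires a free lock $r$, he
also chooses $\rho\in\Gamma(r)$ compatible with $\sigma$, and $\sigma$ becomes
$\sigma*\rho$.
\item If $\tau$ has an action which $\sigma$ does not permit, Eve loses. If the
action is an expression false in $\sigma$, the round is cancelled. If it is an
instruction $m$, Adam replaces $\sigma$ by an element of $m(\sigma)$.
\item Eve writes $\sigma$ as a product with one factor for each output place.
If $\tau$ releases a free lock $r$, there must be one more factor, in
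$\Gamma(r)$, which she surrenders. She loses if she gives no such product.
Otherwise the input tokens are consumed and the output tokens are produced,
with these states and with notes of her choice.
\end{enumerate}
Eve also loses if a token on $\pout$ has its state outside $Q$.
\end{defin}

\begin{defin}[Causal strategy]
A \emph{causal strategy} gives the first note as a function of $\sigma_0$, and
Eve's answer in a round as a partial function of the transition, its input
tokens and Adam's choices in that round. It is \emph{winning} if Eve loses no
play in which she follows it.
\end{defin}

The notes may record the whole causal past of a token, but they reveal nothing
about concurrent rounds. Adam's choices are likewise checked against the input
tokens only. The plays which arise on a machine satisfy a stronger condition.

\begin{defin}[Separated play]
A play is \emph{separated} if every state $\rho$ supplied by Adam is compatible
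with the product of the states of all current tokens, and every location he
allocates is absent from that product.
\end{defin}

By Lemma~\ref{lem:local}, this product, the \emph{total state}, remains defined
along a separated play. For a closed triple, the markings and total states then
form an execution. If moreover $C$ contains no allocation, every play is
separated.

\section{Soundness theorem}\label{sec:sound}

\begin{thm}[Soundness]\label{thm:sound}
Every derivation of $\Gamma\vdash\tr PCQ$ defines a causal strategy which loses
no separated play. If the derivation does not use \textsc{Conj}, the strategy is
winning.
\end{thm}

\begin{proof}
We argue by induction on the derivation. For each rule other than \textsc{Conj},
a play of the new strategy projects to plays of the strategies of the premises,
and it is lost only if a projection is. The projections of a separated play are
separated, since a choice compatible with a product is compatible with its
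factors. This proves both claims at once.

For \textsc{Atom}, Eve has no choice to make. For \textsc{Cons}, she keeps her
strategy. For \textsc{Disj}, she chooses $j$ with $\sigma_0\in P_j$, copies $j$
into every note, and follows the $j$-th strategy.

For \textsc{Seq}, she follows the first strategy until it produces a token on
the middle place. This token is alone and its state lies in $R$, so she gives it
the first note of the second strategy. For \textsc{If} and \textsc{While}, the
test is permitted because $P\subseteq\df(B)$. The token entering a branch or the
body satisfies the precondition of the premise, whose strategy she starts
afresh. Each iteration of a loop ends with a single token whose state lies
in~$P$.

For \textsc{Par}, she splits the state at the fork into elements of $P_1$ and
$P_2$ and starts both strategies. The rounds of the two subnets form the two
projections, and the join yields an element of $Q_1*Q_2$.

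For \textsc{With}, the state formed at the acquisition lies in $P*J$, so it
permits~$B$. If $B$ holds, she follows the premise. It ends with a single token
whose state lies in $Q*J$, and she splits this state accordingly at the release.

For \textsc{Res}, she splits the state at the opening into an element of $P$ and
an element of $J$, and puts the latter on the place $r$. In the projection, Adam
supplies at each acquisition of $r$ the state found on that place. At each
release, Eve puts there the factor which the premise surrenders. The state on
$r$ thus always lies in $J$, and the closing yields an element of $Q*J$.

For \textsc{Frame}, she writes $\sigma_0=\sigma*\rho$ with $\sigma\in P$ and
$\rho\in R$, and fixes a lane $k$. Each note records $\rho$ and a token of the
game of the premise. The real token has the same state, multiplied by $\rho$ if
it holds the lane $k$. By Lemma~\ref{lem:local}, each choice of Adam projects to
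a legal choice in the game of the premise, and each action permitted there is
permitted in the real game. The final token holds $k$, so its state lies in
$Q*R$.

For \textsc{Aux}, the net of $C$ results from that of $C'$ by contracting the
inserted assignments, each of which is the only transition leaving its input
place. Each note records a token of the game for $C'$, and the real state is
obtained by erasing $A$. Whenever a recorded token arrives in front of inserted
assignments, Eve plays them at once in the projection, where they leave Adam no
choice. Since $A$ is fresh, the restrictions to $A$ of the recorded states
always have a product in $\Own(A)$, and no state supplied or surrendered meets
$A$. Hence a legal, or separated, choice of Adam remains so in the projection.
The actions of $C$ do not involve $A$, and erasing $A$ maps $Q*\Own(A)$
into~$Q$.

For \textsc{Conj}, she follows the first strategy. We claim that each separated
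play is matched by a separated play of the second strategy with the same
transitions, supplied states, allocated locations and total states. Suppose
this holds up to some round. Adam's next choice is compatible with the common
total state, so he can repeat it, and the second strategy does not lose. By
Lemma~\ref{lem:local}, an expression has the same value in both plays, and an
instruction has the same effect on the total state. At the release of a free
lock, the two surrendered states are factors of the total state lying in a
precise predicate. They are equal, and so are the remainders, by cancellation.
This proves the claim. A final token is alone, so its state lies in
$Q_1\cap Q_2$.
\end{proof}

\begin{cor}\label{cor:valid}
Every derivable closed triple is valid.
\end{cor}
\begin{proof}
By induction and Lemma~\ref{lem:local}, every execution is the sequence of
markings and total states of a separated play. Adam may select any ready
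transition, so its input tokens permit its action. Two actions permitted by
compatible states do not conflict. A final state lies in $Q$ because Eve does
not lose.
\end{proof}

The strategies of~\cite{MS17} are recovered in the same way. There, Eve must
lift the steps of the code in a given trace to triples
$(\sigma_C,\boldsymbol\sigma,\sigma_F)$ describing the memory of the code, of the
locks and of the frame. We read traces with the conventions that the environment
leaves bound locks alone and that a guard is evaluated when its lock is
available. The steps of the code then come from a firing sequence of the net.
Eve plays this sequence in our game, with $\boldsymbol\sigma(r)$ as the state
supplied at a free acquisition and with the locations allocated in the trace.
The play is separated. She takes its total state as $\sigma_C$, and the
surrendered factor as the new $\boldsymbol\sigma(r)$. By
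Lemma~\ref{lem:local}, no step fails or alters $\sigma_F$. One causal strategy
thus serves for all traces.

\section{Histories as permissions}\label{sec:encoding}

We now assume that the permission monoid is divisible. Fix a winning causal
strategy and an initial state $\sigma_0\in P$, with first token $c_0$. All plays
in this section start from $c_0$ and follow the strategy.

The \emph{event} of a completed round consists of its transition, its input
tokens and Adam's choices. It determines the tokens produced. We write $K(e)$
for the union of the lanes of the tokens consumed by $e$. We may assume that
each note also records the event which produced the token, since Eve can ignore
this information. Every token $c\neq c_0$ then has a unique producing event $e$,
and $c_0$ has none. Define $\past(c)$ as $\{e\}$ together with the pasts of the
tokens consumed by $e$, and put $\past(c_0)=\emptyset$.

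Let $T$ be the set of tokens which occur in plays. Adam has countably many
choices in each round, so there are countably many tokens and events. Two tokens
\emph{coexist} if they belong to a common reachable position.

\begin{lem}\label{lem:replay}
Let $c,d\in T$ be distinct tokens which do not coexist. Up to exchanging $c$
and~$d$, one of the following holds:
\begin{enumerate}
\item some token is consumed by distinct events $e\in\past(c)$ and
$e'\in\past(d)$;
\item $d$ is consumed by an event of $\past(c)$.
\end{enumerate}
\end{lem}
\begin{proof}
No event occurs twice in a play, since the first repetition would need a token
to have been produced twice before. So a play consumes each token at most once.
A play producing $c$ contains all of $\past(c)$. Hence no token is consumed by
two events of $\past(c)$, and $c$ is consumed by none. The same holds for~$d$.

Suppose that both alternatives fail, in both orders. Then the events of
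$\past(c)\cup\past(d)$ consume pairwise disjoint sets of tokens, and they
consume neither $c$ nor $d$. Play them in an order where each comes after the
producers of its inputs. Each finds its input tokens present, and the legality
of a round depends on nothing else. The last position contains $c$ and $d$, a
contradiction.
\end{proof}

\begin{prop}[Encoding]\label{prop:encoding}
There are a finite set $A$ of fresh variables, independent of $\sigma_0$, and
states $\gamma_c$ with domain included in $A$, for $c\in T$, such that:
\begin{enumerate}
\item the product of the $\gamma_c$ over any reachable position is
$\mathbf 1_A$;
\item for every event, the products of the $\gamma_c$ over the tokens consumed
and over the tokens produced are equal;
\item if $c\neq d$ and $\gamma_c*\gamma_d$ is defined, then $c$ and $d$ coexist.
\end{enumerate}
\end{prop}

With fractions, the idea is to represent the history of a lane by a shrinking
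subinterval of $[0,1]$. The pieces cut off on the left and on the right are sent
to other lanes. Incompatible histories give disjoint intervals, and then the
part to the left of one and the part to the right of the other add up to more
than~$1$.

\begin{proof}
\emph{Intervals.} Fix a lane $k$. For a token $b$ holding $k$, list the events
consuming $b$ as $e_1,e_2,\dots$, and let $b_n$ be the token holding $k$ which
$e_n$ produces. By Lemma~\ref{lem:lanes}, every token holding $k$, except $c_0$,
is $b_n$ for exactly one pair $(b,n)$. These tokens thus form a tree with root
$c_0$. We define decompositions
\[
\top=\lambda^k_b+\mu^k_b+\nu^k_b,\qquad\mu^k_b\neq0,
\]
starting from $(0,\top,0)$ at the root. By repeated splitting, choose
permissions $\xi_j,\eta_j$, depending on $k$ and $b$, such that
$\mu^k_b=\xi_1+\dots+\xi_j+\eta_j$ for all $j\geq1$. Put
\[
\lambda^k_{b_n}=\lambda^k_b+\xi_1+\dots+\xi_{2n-1},\qquad
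\mu^k_{b_n}=\xi_{2n},\qquad
\nu^k_{b_n}=\nu^k_b+\eta_{2n}.
\]

\emph{Parcels.} A \emph{route} is a nonempty sequence of distinct lanes. Let $A$
contain one variable $a_{u,v}$ for every ordered pair of routes with the same
first lane. A \emph{parcel} is an amount of permission on one of these
variables, travelling along a route.

An event $e$ acts on parcels in two stages. First, for each $k\in K(e)$, let $b$
be the input holding $k$ and write $e=e_n$ as above. For all routes $u,v$
starting at $k$, the event \emph{posts} on lane $k$ two parcels of $a_{u,v}$: a
left parcel of amount $\xi_1+\dots+\xi_{2n-1}$ with route $u$, and a right
parcel of amount $\eta_{2n}$ with route $v$. Second, every parcel which is new
or held by an input token advances along its route for as long as the next lane
belongs to $K(e)$. It is handed to the output token holding the lane where it
stops. The token $c_0$ holds no parcel. This determines the parcels of each
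token by recursion on its past.

The state $\gamma_c$ gives $a_{u,v}$ the value zero. Its permission is the sum
of the parcels of $a_{u,v}$ held by $c$, plus $\mu^k_c$ if $c$ holds the first
lane $k$ of $u$ and $v$. The variable is omitted if this sum is $0$. An event
only cuts $\mu^k_b$ into $\mu^k_{b_n}$ and two parcels, and moves parcels. By
induction along a play, all the sums are defined and properties 1 and 2 hold.

\emph{Delivery.} Let $e\in\past(c)$, $k\in K(e)$ and $l\in K(c)$, and consider a
play producing $c$. We claim that there is a route $u$ from $k$ to $l$ such that
all parcels with route $u$ posted by $e$ or earlier have reached $l$ when $c$ is
produced.

A parcel at the end of its route stays on that lane. Moreover, if $u$ is a
prefix of $u'$, two parcels posted by the same event with routes $u$ and $u'$
travel together up to the end of $u$. We use induction on the size of
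$\past(c)$. If $e$ produces $c$, take $u=(k)$ when $l=k$, and $u=(k,l)$
otherwise. If not, the event $e'$ producing $c$ consumes a token $c'$ with
$e\in\past(c')$. Choose $l'\in K(c')$, and let $u'$ be the route from $k$ to
$l'$ given by induction. If $l$ occurs in $u'$, take the prefix of $u'$ ending
at $l$. Otherwise append $l$ to $u'$. The parcels concerned are then on $l'$ or
$l$ when $c'$ is produced, and both lanes belong to $K(e')$. This proves the
claim.

Let $b'$ be the output of $e$ holding $k$. For each variable whose routes start
at $k$, the left parcels posted up to $e$ sum to $\lambda^k_{b'}$ and the right
parcels sum to $\nu^k_{b'}$. So the route $u$ of the claim satisfies, for every
route $w$ starting at $k$,
\begin{equation}\label{eq:delivery}
\gamma_c\text{ holds at least }\lambda^k_{b'}\text{ of }a_{u,w}
\text{ and at least }\nu^k_{b'}\text{ of }a_{w,u}.
\end{equation}

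\emph{Incompatibility.} Suppose that $c\neq d$ do not coexist, and apply
Lemma~\ref{lem:replay}.

In the first case, a token $b$ is consumed by $e_n\in\past(c)$ and by
$e_{n'}\in\past(d)$, where we may assume $n>n'$. Choose $k\in K(b)$.
By~\eqref{eq:delivery}, there are routes $u,v$ such that $\gamma_c$ holds at
least $\lambda^k_{b_n}$ and $\gamma_d$ holds at least $\nu^k_{b_{n'}}$ of
$a_{u,v}$. Since $2n-1\geq2n'+1$, the sum of these permissions would contain
\[
(\lambda^k_b+\xi_1+\dots+\xi_{2n'}+\eta_{2n'}+\nu^k_b)+\xi_{2n'+1}
=\top+\xi_{2n'+1},
\]
which is undefined.

In the second case, choose $k\in K(d)$ and put $v=(k)$. By~\eqref{eq:delivery},
applied to the event consuming $d$, there is a route $u$ such that $\gamma_c$
holds at least $\lambda^k_d+\xi_1$ of $a_{u,v}$. The right parcels of this
variable never leave lane $k$, so $\gamma_d$ holds at least $\mu^k_d+\nu^k_d$.
The sum would contain $\top+\xi_1$. In both cases $\gamma_c*\gamma_d$ is
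undefined, which proves property 3.
\end{proof}

\section{Completeness theorem}\label{sec:complete}

\begin{thm}[Completeness]\label{thm:complete}
Assume that the permission monoid is divisible. If Eve has a winning causal
strategy for $\Gamma\vdash\tr PCQ$, then this triple has a derivation without
\textsc{Conj}. The derivation uses \textsc{Aux} once, at its root, and inserts
no assignment.
\end{thm}

\begin{proof}
Fix $\sigma_0\in P$ and apply Proposition~\ref{prop:encoding}. The variables of
a state $\sigma_c$ come from $\sigma_0$ or from $\Gamma$, so they lie outside
$A$. For every place $p$, put
\[
I_p=\{\,\sigma_c*\gamma_c\mid c\in T\text{ is a token on }p\,\}.
\]

Consider a transition $\tau$. Let $s$ belong to the product of the predicates
$I_p$ of its inputs, multiplied by $\Gamma(r)$ if $\tau$ acquires a free lock
$r$. We claim:
\begin{itemize}
\item[$(\ast)$] The state $s$ permits the action of $\tau$, if there is one.
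Unless this action is an expression false in $s$, every outcome belongs to the
product of the predicates $I_p$ of the outputs, multiplied by $\Gamma(r)$ if
$\tau$ releases a free lock $r$.
\end{itemize}
Here the outcomes are the elements of $m(s)$ for an instruction $m$, and $s$
itself otherwise.

Indeed, $s$ comes from one or two tokens of $T$ on the inputs of $\tau$. If
there are two, they coexist by property 3. So Adam can select $\tau$ with
exactly these tokens in a reachable position, supplying the factor in
$\Gamma(r)$ if there is one. Write $s=\sigma*\gamma$, where $\sigma$ is the state
formed in step 1 of that round and $\gamma$ is the part on $A$. Eve does not
lose, so $\sigma$ permits the action. By Lemma~\ref{lem:local}, so does $s$, and
every outcome is $\sigma'*\gamma$ for a state $\sigma'$ which Adam can obtain in
step 2. Eve's answer factors $\sigma'$, and property 2 factors $\gamma$ over the
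same output tokens. This proves $(\ast)$.

For a subcommand $D$ with entry $i$ and exit $o$, let $\Gamma_D$ be $\Gamma$
extended with $r:I_r$ for the declarations enclosing $D$, with the locks of the
regions enclosing $D$ removed. We derive $\Gamma_D\vdash\tr{I_i}D{I_o}$ by
induction on $D$, using \textsc{Cons} freely. All the inclusions below are
instances of $(\ast)$.
\begin{itemize}
\item For an instruction, apply \textsc{Atom} to each $s\in I_i$, use
$m(s)\subseteq I_o$, and conclude by \textsc{Disj}. For a sequence, apply
\textsc{Seq} with $I_j$ in the middle.
\item For a conditional, $I_i\subseteq\df(B)$, $I_i\wedge B\subseteq I_{i_1}$
and $I_i\wedge\neg B\subseteq I_{i_2}$. Apply \textsc{If}. For a loop, the last
inclusion has $I_o$ on the right, and \textsc{While} applies with invariant
$I_i$.
\item For a parallel composition, $I_i\subseteq I_{i_1}*I_{i_2}$ and
$I_{o_1}*I_{o_2}\subseteq I_o$. Apply \textsc{Par}.
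\item For a declaration, $I_i\subseteq I_{i_1}*I_r$ and
$I_{o_1}*I_r\subseteq I_o$. Apply \textsc{Res}.
\item For a region, let $J=\Gamma_D(r)$. Then $I_i*J\subseteq\df(B)$,
$(I_i*J)\wedge B\subseteq I_{i_1}$ and $I_{o_1}\subseteq I_o*J$. Apply
\textsc{With}.
\end{itemize}
By property 1, $\sigma_0*\mathbf 1_A\in I_{\pin}$. A token on $\pout$ is alone
and its state lies in $Q$, so $I_{\pout}\subseteq Q*\mathbf 1_A$. We obtain
$\Gamma\vdash\tr{\sigma_0*\mathbf 1_A}C{Q*\Own(A)}$. Since $A$ does not depend
on $\sigma_0$, we conclude by \textsc{Disj} and then by \textsc{Aux} with
$C'=C$.
\end{proof}

\begin{cor}\label{cor:equiv}
Assume that the permission monoid is divisible. A triple is derivable without
\textsc{Conj} if and only if Eve has a winning causal strategy, and auxiliary
assignments are never needed in such a derivation. For a closed triple without
allocation, these conditions are also equivalent to derivability with
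\textsc{Conj}.
\end{cor}
\begin{proof}
Combine Theorems~\ref{thm:sound} and~\ref{thm:complete}. In the last case, every
play is separated.
\end{proof}

Two variants follow from the same proofs. First, permissions were split only on
$A$. The equivalence therefore holds for any countable monoid, including the
exclusive ownership of~\cite{OHearn}, provided auxiliary variables may carry
fractions. Second, \cite{MS17} requires $P\subseteq\df(B)$ in \textsc{With}.
That rule corresponds to the game in which Eve also loses when a token on the
entry of a region does not permit its guard. We do not characterize derivability
with \textsc{Conj} for open triples or in the presence of allocation.

\section{Derivability and validity}\label{sec:valid}

We turn to the converse of Corollary~\ref{cor:valid}. A program is \emph{flat}
if it has the form $\res g{(C_1\parallel\dots\parallel C_n)}$, where the $C_j$
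contain no lock declaration, no parallel composition and no allocation. We first
show that each of these three features defeats completeness.

\begin{prop}\label{prop:counter}
For every permission monoid, each program below has a valid closed triple which
is not derivable, even with \textsc{Conj} and \textsc{Aux}.
\begin{align*}
X_1={}&\kw{resource}\;r\;\kw{do}\;\kw{resource}\;s\;\kw{do}\\
&\quad\big(x:=1;\ (\with r{f:=1});\ (\with s{h:=1})\big)\\
&\quad\parallel\big((\with s{y:=h});\\
&\qquad\ (\ifte{y=1}{\kw{skip}}{\when r{f=1}{\kw{skip}}});\ x:=2\big)\\[1ex]
X_2={}&\kw{resource}\;r\;\kw{do}\\
&\quad\big(x:=1;\ ((\with r{f:=1})\parallel(\with r{f:=1}))\big)\\
&\quad\parallel\big((\when r{f=1}{\kw{skip}});\ x:=2\big)\\[1ex]
X_3={}&\kw{dispose}(x)\parallel\big(y:=\kw{alloc}(0);\ \ifte{y=5}{x:=2}{\kw{skip}}\big)
\end{align*}
\end{prop}

\begin{proof}
The precondition is a single state, with permission $\top$ everywhere. It gives
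the value $0$ to the variables of the program, except that for $X_3$ it has
$x=5$ and contains the location $5$. The postcondition consists of all states
with the same variables.

The triples are valid. No action fails, $f$ is accessed only under $r$, $h$ only
under $s$, and $y$ by one thread. In $X_1$ and $X_2$, the instruction $x:=2$ is
ready only after a flag has been set, hence after $x:=1$. In $X_3$, it is ready
only after the location $5$ has been allocated again, hence after the disposal.

By Theorem~\ref{thm:sound}, it suffices to defeat every strategy in a separated
play. In each play below, unless Eve loses earlier, the instruction $x:=2$
becomes ready while another token holds a share of $x$. It is then not
permitted.

In $X_1$, Adam runs the first thread through its release of $r$. That thread
held $\top$ on $x$, so the release divides $\top$ between the thread and the
place $r$. If the thread keeps a share, Adam suspends it and runs the second
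thread, which reads $h=0$ and passes the guard $f=1$. Otherwise all of $x$ is on
$r$. Adam then finishes the first thread and runs the second, which reads $h=1$
and never acquires $r$.

In $X_2$, Adam executes $x:=1$ and the inner fork. One of the two branches
receives a share of $x$. He suspends it, runs the other branch, and then runs
the last thread.

In $X_3$, Adam executes the disposal and suspends the first thread, whose token
still holds a share of $x$. He then allocates the location $5$ to the second
thread.
\end{proof}

In $X_1$ and $X_2$, the program offers no way to pass $x$ to the thread which
turns out to need it. This can be repaired independently of the specification.
Define $C^\circ$ from $C$ in two steps. First replace every region
$\when rBD$ by
\[
\with r{(\ifte BD{\while\True{\kw{skip}}})}.
\]
Then take a new lock $g$, put $\kw{sync}=\with g{\kw{skip}}$, replace every
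subcommand $D$ of the resulting program by $\kw{sync};D;\kw{sync}$, and declare
$g$ around the whole.

\begin{lem}\label{lem:pad}
A closed triple $\tr PCQ$ is valid if and only if $\tr P{C^\circ}Q$ is.
\end{lem}
\begin{proof}
Let $C^\flat$ be the result of the first step. An execution of $C$ is simulated
in $C^\flat$ by performing each acquisition and its test consecutively. A ready
guard becomes a ready test after an acquisition, which disables no transition
with disjoint inputs. So a violation of validity in $C$ gives one in $C^\flat$.

Conversely, an execution of $C^\flat$ is simulated in $C$ by performing each
acquisition when its test succeeds, and omitting it otherwise. The states are
the same, a ready test of a guard corresponds to a ready acquisition, and two
threads at such tests hold different locks. So violations transfer back.

The second step only inserts regions with empty footprints, which can always be
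run to completion. Inserting or erasing their transitions preserves violations.
\end{proof}

\begin{thm}\label{thm:valid}
Assume that the permission monoid is divisible, and let $\tr PCQ$ be a closed
triple without allocation.
\begin{enumerate}
\item If $C$ is flat, the triple is valid if and only if it is derivable.
\item In general, it is valid if and only if $\tr P{C^\circ}Q$ is derivable.
\end{enumerate}
\end{thm}

\begin{proof}
By Corollary~\ref{cor:valid}, Lemma~\ref{lem:pad} and
Theorem~\ref{thm:complete}, it suffices to give a winning causal strategy for a
valid triple whose program is flat or of the form $C^\circ$. In both cases $g$
denotes the outermost lock, and all plays are separated.

\emph{Solo runs.} The \emph{solo run} from a place $p$ in a state $\sigma$ is
the maximal sequence, finite or infinite, of instructions and tests which a
token on $p$ can execute alone from $\sigma$. It is unique, as there is no
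allocation. It is \emph{complete} unless it stops at an instruction or test
which is not permitted. In a reachable configuration $(M,\sigma)$, validity
implies:
\begin{itemize}
\item[$(\dagger)$] The solo runs from the places of $M$ in $\sigma$ are
complete, and no action of one conflicts with an action of another. Nor does an
action of the solo run from $p$ conflict with a ready transition which does not
have $p$ as an input.
\end{itemize}
Indeed, suppose that the $i$-th action of one run conflicts with the $j$-th
action of another, with $i+j$ minimal. By minimality, the actions preceding them
can be executed, one run after the other, without changing the values read or
the two footprints. This reaches a race. For the last claim, execute the solo
run up to its first action conflicting with the transition.

\emph{The strategy.} Between the opening and the closing of $g$, call the token
holding the lane $g$ the \emph{bank}. A \emph{loan} for a solo run in $\sigma$ is
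a factor of $\sigma$ consisting of the full permission on each address which the
run writes, and a proper share of each address which it only reads. Proper
shares exist by divisibility.

At each release of $g$, Eve computes the solo run from the exit of the region,
in the state she has to split. She gives the thread a loan for that run and
leaves the rest on $g$. At the opening of $g$ in a flat program, she takes from
$\sigma_0$ successive loans for the solo runs of $C_1,\dots,C_n$, and the forks
distribute them. This is possible, and the runs are complete, by $(\dagger)$
applied after the forks. At the opening of $g$ in $C^\circ$, she leaves
everything on $g$.

In $C^\circ$, every instruction or test outside $\kw{sync}$ lies directly
between a release and an acquisition of $g$. Forks, joins and operations on
other locks therefore involve only empty states, and they have empty footprints.
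The strategy is thus fully specified, and it is causal.

As long as a loan containing an address only for reading is outstanding, the
bank holds a share of that address. It keeps one when the loan is made, and it
could lose its last share only by disposing of the address or lending it for
writing. Both need $\top$, which it does not have.

\emph{The strategy wins.} We show by induction along a play that Eve does not
lose and that every loan is made for a complete run. A loan permits the whole of
its run, so she does not lose in a round which does not involve the bank.

Consider an acquisition of $g$, a step inside a region for $g$, or a release of
$g$. Let $s$ be the product of the input states, which include the bank. Delete
from the play the solo steps taken by the other threads since they received
their current loans. In the flat case, also delete the final joins already
played, and perform any initial forks still pending. The inputs of the present
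round do not depend on these rounds, so we obtain a play in which they are
unchanged. Every other nonempty token now holds exactly its loan and stands at
the start of its run. The total state $\sigma$ is the product of $s$ and these
loans, and it belongs to a reachable configuration. By Lemma~\ref{lem:local},
the solo runs of these tokens in $\sigma$ are the complete runs for which the
loans were made.

Now take the action of the round or, for a release, the solo run in $\sigma$
from the exit of the region. By validity and $(\dagger)$, applied after the
release in the latter case, it is permitted from $\sigma$ and conflicts with
none of the other runs. An address which it writes is therefore in no other
loan, and has permission $\top$ in $s$. An address which it reads occurs in
other loans only for reading, and so belongs to $s$. Hence $s$ permits the
action. For a release, the solo run in $s$ equals the one in $\sigma$, and is
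complete. This finishes the induction. Finally, the state of a token on $\pout$
is the final state of an execution, and lies in $Q$ by validity.
\end{proof}

Proposition~\ref{prop:counter} shows that none of the three restrictions on flat
programs can be dropped from the first statement. Allocation cannot be admitted
in the second either: Adam's play against $X_3$ also defeats $X_3^\circ$, since
he suspends the first thread before its next $\kw{sync}$.

\end{document}
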